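\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\fin}{\mathrm{fin}}

\title{Rational points and Brauer groups of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

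\begin{abstract}
We study the Hasse principle for singular projective curves over number fields. For smooth curves, the Brauer--Manin obstruction is expected to explain every failure of this principle. Harpaz and Skorobogatov have shown that it does not do so for reducible curves. We settle the case of geometrically integral singular curves: over every number field there is such a curve which has no rational point and whose Brauer--Manin set is non-empty. It can be chosen to be a plane curve, and either to have geometric genus zero or to have only nodes as singularities. In fact, every smooth curve of index one without rational points has a plane model with no rational point and non-empty Brauer--Manin set. We also prove that singularities create no new failures of the finite descent obstruction: if that obstruction suffices for smooth curves, then it suffices for all geometrically connected curves.
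\end{abstract}

\tableofcontents

\section{Introduction}
Let $k$ be a number field. By a \emph{curve} we mean a reduced projective scheme of pure dimension one over a field. If $C$ is a curve over $k$, its set of adelic points is $C(\A_k)=\prod_v C(k_v)$, and its Brauer group is $\Br(C)=H^2_{\text{\'et}}(C,\mathbf{G}_m)$. The \emph{Brauer--Manin set} $C(\A_k)^{\Br}$ consists of those adelic points $(x_v)$ which satisfy
$$\sum_v \inv_v\alpha(x_v)=0$$
for all $\alpha\in\Br(C)$. By class field theory, it contains $C(k)$. Scharaschkin \cite{Sch} and Skorobogatov (\cite{Sk}, Section 6.2) asked whether, for a smooth curve, $C(\A_k)^{\Br}\neq\emptyset$ implies $C(k)\neq\emptyset$. A positive answer is supported by Poonen's heuristics \cite{P}, and it is known for curves which map non-trivially to an Abelian variety with finite Mordell--Weil and Tate--Shafarevich groups (see \cite{St}, Theorem 8.6). On the other hand, Harpaz and Skorobogatov \cite{HSk} discovered that the implication fails for certain singular curves. Their examples are geometrically reducible: over $\kb$, they are unions of rational curves which the Galois group permutes. As far as we know, it has remained open whether the implication can fail for a geometrically integral curve, for instance for the curve defined by a single absolutely irreducible ternary form.

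We shall prove that it can, over every number field. After collecting some preliminaries in the second section, we show in the third section that a geometrically integral curve can be projected to the plane without creating rational points. The fourth section contains two constructions. The first one (Theorem \ref{maintheorem}) starts from any smooth geometrically integral curve $X$ which is of index one, or which is a conic with points at all real places. It produces a plane model $C$ of $X$ such that
$$X(k)\to C(k)\text{ is surjective}\qquad\text{and}\qquad C(\A_k)^{\Br}\neq\emptyset.$$
Here $X$ need not have adelic points, and the adelic point of $C$ which we find is supported on the singular locus. The second construction (Theorem \ref{nodaltheorem}) shows that neither complicated singularities nor singular local points are necessary. It yields a geometrically integral \emph{nodal} plane curve without rational points whose Brauer--Manin set contains an adelic point with all components in the smooth locus. Both results are unconditional. As in \cite{HSk}, the local points come from a finite scheme which violates the Hasse principle. The new ingredient is the choice of singularities: we form push-outs along divisors in prescribed linear systems, so that linear equivalence on $X$ forces relations between the values of every Brauer class which descends to the push-out. In particular, we never have to calculate a Brauer group.

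In the last section, we identify an obstruction which is not affected in this way. Denote by $C(\A_k)^{\fin}$ the set of adelic points which survive all torsors under finite \'etale group schemes. We prove that if $C$ is geometrically connected and $C(\A_k)^{\fin}\neq\emptyset$, then either $C$ has a rational singular point, or $X(\A_k)^{\fin}\neq\emptyset$ for a geometrically integral component $X$ of its normalization (Theorem \ref{descenttheorem}). The proof combines the description of finite descent by sections of the fundamental group, due to Harari and Stix \cite{HSt}, with results of Zalesskii and Mel'nikov \cite{ZM} on profinite trees. The question of Scharaschkin and Skorobogatov for smooth curves is not decided by our results. The following notation will be used:
\begin{tabbing}
$G_k$: \hspace{0.2in}\=\kill
$k$: \> A number field, with algebraic closure $\kb$\\
$G_k$: \> The absolute Galois group of $k$\\
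$D_v$: \> A decomposition group in $G_k$ at the place $v$\\
$X$: \> A smooth geometrically integral curve over $k$\\
$C$: \> A possibly singular curve over $k$
\end{tabbing}

\section{Preliminaries about push-outs and Brauer groups}
Our singular curves will be obtained by identifying points on smooth ones. A curve is called \emph{nodal} if its singularities over $\kb$ are ordinary double points. We begin by recalling
\begin{lemma}\label{pushoutlemma} (Ferrand)
Let $Y\subseteq X$ be a finite reduced closed subscheme, and let $Y\to Z$ be a surjective morphism of finite \'etale $k$-schemes. Then there is a push-out diagram
$$\begin{CD}
X@>{\nu}>>C\\
@AAA@AAA\\
Y@>>>Z
\end{CD}$$
in which $C$ is a geometrically integral curve, $Z\to C$ is a closed immersion, and $\nu$ is finite and induces an isomorphism $X\setminus Y\to C\setminus Z$. If $Y\to Z$ has degree two, then $C$ is nodal.
\end{lemma}
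\begin{proof}
See \cite{Fe}, Th\'eor\`eme 5.4 and Proposition 5.6. The functions on $C$ are the functions on $X$ whose restriction to $Y$ comes from $Z$. This description commutes with field extensions, so $C$ is geometrically integral, and the last claim can be checked over $\kb$, where it is clear. Finally, $C$ is projective because it is proper of dimension one.
\end{proof}

If $\alpha\in\Br(C)$ and $x$ is a point of $X$ or of $Z$ with values in a field, we write $\alpha(x)$ for the value of $\alpha$ at the image of $x$ in $C$. The sums defining $C(\A_k)^{\Br}$ are finite, because $\alpha$ extends to a proper model of $C$ over a dense open subset of $\Spec\mathcal{O}_k$. Note also that a morphism $C\to C'$ sends $C(\A_k)^{\Br}$ into $C'(\A_k)^{\Br}$.

Now let $l/k$ be a finite extension, let $\alpha\in\Br(X)$, and let $E=\sum n_PP$ be a divisor on $X_l$. We put
$$\alpha(E):=\sum_P n_P\cores_{l(P)/l}\alpha(P)\in\Br(l).$$
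\begin{lemma}\label{evaluationlemma}
(i) The class $\alpha(E)$ depends only on the class of $E$ in $\Pic(X_l)$, and its formation commutes with finite extensions of $l$.\\
(ii) If $S$ is a finite \'etale $l$-scheme and $i\colon S\to X_l$ is an $l$-morphism, then $\alpha(i_\ast[S])=\cores_{S/l}(i^\ast\alpha)$.
\end{lemma}
\begin{proof}
For (i), see \cite{CTS}, Section 6.4. Part (ii) follows from the transitivity of corestriction and the fact that $\cores\circ\res$ is multiplication by the degree.
\end{proof}

The next lemma provides the subschemes along which we shall form push-outs. The divisors are chosen over $l$, but they have to embed into $X$ over $k$.
\begin{lemma}\label{positionlemma}
Let $F\subseteq X$ be a finite closed subset and let $l/k$ be finite. Let $\Gamma$ be a smooth geometrically integral curve over $l$, let $p_1,\dots,p_r\colon\Gamma\to X_l$ be pairwise distinct finite $l$-morphisms, and let $H$ be a very ample divisor on $\Gamma$. Then there is a reduced divisor $S$ on $\Gamma$, linearly equivalent to $H$, such that the $k$-morphism
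$$\coprod_{i=1}^r S\to X$$
induced by the $p_i$ is a closed immersion whose image does not meet $F$.
\end{lemma}
\begin{proof}
Use a subscript $\sigma$ to denote base change along a $k$-embedding $\sigma\colon l\to\kb$. Since $l\otimes_k\kb=\prod_\sigma\kb$, the $l$-points of the projective space $|H|$ are Zariski dense in $\prod_\sigma|H|_\sigma$. A morphism from a finite \'etale $k$-scheme to $X$ is a closed immersion as soon as it is injective on $\kb$-points. Hence it suffices to show the following for a general element $(S_\sigma)$ of this product: each $S_\sigma$ is reduced, and the points $p_{i,\sigma}(x)$, indexed by the triples $(i,\sigma,x)$ with $x\in S_\sigma$, are distinct and lie outside $F$.

First fix $\sigma$. A general $S_\sigma$ is reduced by Bertini's theorem. It also avoids the finitely many points $x$ such that $p_{i,\sigma}(x)\in F$ for some $i$, or $p_{i,\sigma}(x)=p_{j,\sigma}(x)$ for some $i\neq j$. For any $i$ and $j$, the pairs of distinct points $(x,x')$ with $p_{i,\sigma}(x)=p_{j,\sigma}(x')$ form a variety of dimension at most one. Each such pair imposes two independent conditions on $|H|_\sigma$, so a general $S_\sigma$ contains none of them. Finally, if $\tau\neq\sigma$ and $S_\sigma$ is given, the remaining requirement is that $S_\tau$ avoid a finite set, which a general $S_\tau$ does.
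\end{proof}

We shall also need a variant of a classical counterexample to the Hasse principle.
\begin{lemma}\label{polynomiallemma}
There is a monic separable polynomial $P\in k[t]$ which has a root in $k_v$ for every place $v$, and whose irreducible factors over $k$ have degrees $2,2,2,3$.
\end{lemma}
\begin{proof}
Choose prime numbers $q_1\equiv 1\bmod 8$ and $q_2\equiv 1\bmod 8q_1$ which are unramified in $k$, and put
$$P:=(t^2-q_1)(t^2-q_2)(t^2-q_1q_2)(t^3-q_1).$$
The four factors are distinct, and each is an Eisenstein polynomial at some prime of $k$. The number $q_2$ is a square in $\Q_{q_1}$. The number $q_1$ is a square in $\mathbf{R}$, in $\Q_2$, and, by quadratic reciprocity, in $\Q_{q_2}$. For any other prime $p$, one of $q_1$, $q_2$, $q_1q_2$ is a square in $\Q_p$.
\end{proof}

\section{Plane models of singular curves}
A projection to the plane usually introduces new singular points, and we must make sure that none of them is rational.
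\begin{proposition}\label{planeproposition}
Let $C$ be a geometrically integral curve over $k$, and let $F\subseteq C$ be a finite closed subset. There is a morphism $\varphi\colon C\to\PP^2_k$, birational onto its image $C'$, such that\\
(i) $C'(k)=\varphi(C(k))$, and\\
(ii) if $C$ is nodal, then $C'$ is nodal, and the points of $F$ at which $C$ is smooth are mapped to smooth points of $C'$.
\end{proposition}
\begin{proof}
Enlarge $F$ so that it contains the singular locus and at least one smooth point. Let $\mathcal{L}$ be the seventh power of a very ample line bundle. Over $\kb$, the restriction of a global section of $\mathcal{L}$ to any subscheme of length at most $8$ can be prescribed arbitrarily. Let $V$ be the affine space associated with $H^0(C,\mathcal{L})^3$. We claim that all $s$ in a dense open subset of $V_{\kb}$ have the following properties:\\
(a) The three sections have no common zero, so they define a finite morphism $\varphi_s$ to $\PP^2$.\\
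(b) The morphism $\varphi_s$ is unramified at all smooth points and at all nodes.\\
(c) If $x\in F(\kb)$ and $y\neq x$, then $\varphi_s(y)\neq\varphi_s(x)$.\\
(d) No three distinct points have the same image.\\
(e) If two distinct smooth points have the same image, then the two tangent directions are different.

Indeed, the failure of (a) at a given point has codimension $3$. The failure of (b) has codimension $2$ at a given smooth point and codimension $1$ at a given node. The failure of (c), (d), or (e) at a given tuple of points has codimension $2$, $4$, or $3$, respectively, whereas these tuples move in families of dimension $1$, $3$, or $2$. This proves the claim. For such an $s$, the fibre of $\varphi_s$ through a smooth point of $F$ is a single reduced point, so $\varphi_s$ is birational onto its image. Moreover, (b)--(e) imply (ii).

To obtain (i), let $W$ be the variety of unordered pairs of distinct points of $C\setminus F$. Let $I\subseteq V\times W$ be the reduced closed subscheme of all $(s,\{x,y\})$ such that the vectors $s(x)$ and $s(y)$ are linearly dependent. After ordering the pair, $I$ becomes a locally trivial bundle whose fibre is the product of an affine space with the variety of $2\times 3$ matrices of rank at most one. Hence $I$ is geometrically integral, and $\dim I=\dim V$.

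Let us show that $I\to V$ is not birational. If it were, then Zariski's main theorem would imply that its restriction to the open locus on which it is quasi-finite is an open immersion. However, by prescribing first-order jets at four points of $(C\setminus F)(\kb)$, we can find an $s$ which identifies these points in two pairs, with different tangent directions in each pair. Both pairs are isolated points of the fibre of $I$ above $s$, which is a contradiction.

It follows that the image of $I(k)$ in $V(k)$ is thin. By Hilbert's irreducibility theorem (\cite{Se}, Chapter 3), there is an $s\in V(k)$ outside this image which satisfies (a)--(e). Put $\varphi:=\varphi_s$. The preimage in $C(\kb)$ of a point of $C'(k)$ is Galois invariant and has at most two elements. If it had two, they would lie outside $F$ by (c), and they would define a $k$-point of $I$ above $s$. So it has one element, which is then a $k$-point of $C$.
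\end{proof}

\section{The Brauer--Manin set}
\subsection{Curves with prescribed normalization}
The \emph{index} of a scheme of finite type over a field is the greatest common divisor of the degrees of its closed points.
\begin{definition}
We call $X$ \emph{admissible} if it contains a finite reduced closed subscheme $T$ such that $T_{k_v}$ has index one for all but finitely many places $v$.
\end{definition}
\begin{lemma}\label{admissiblelemma}
The curve $X$ is admissible in each of the following cases:\\
(i) $X$ has index one over $k$.\\
(ii) $X$ is a conic, and $X(k_v)\neq\emptyset$ for all real places $v$.
\end{lemma}
\begin{proof}
In case (i), let $T$ be the support of a divisor of degree one. In case (ii), we may assume that $X(k)=\emptyset$. The places $v$ with $X(k_v)=\emptyset$ form a non-empty finite set of non-Archimedean places. By weak approximation, there are $a,b\in k^\times$ such that none of $a$, $b$, $ab$ is a square at any of these places. By the Hasse--Minkowski theorem, $X$ has points over $k(\sqrt a)$, $k(\sqrt b)$, and $k(\sqrt{ab})$. Let $T$ consist of one closed point for each of these fields. Then $T(k_v)\neq\emptyset$ for every $v$ which is unramified in $k(\sqrt a,\sqrt b)$.
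\end{proof}

The following proposition transfers the values of Brauer classes from points of $X$ to an arbitrary finite scheme.
\begin{proposition}\label{transferproposition}
Let $T\subseteq X$ be a non-empty finite reduced closed subscheme, and let $Z$ be a non-empty finite \'etale $k$-scheme. There is a push-out $C=X\cup_YZ$ as in Lemma \ref{pushoutlemma} with the following property: for every field $M\supseteq k$, all $t\in T(M)$ and $z\in Z(M)$, and every $\alpha\in\Br(C)$, we have
$$\alpha(t)=\alpha(z)\quad\text{in }\Br(M).$$
\end{proposition}
\begin{proof}
Fix an integer $d\geq 2g+1$, where $g$ is the genus of $X$. Let $y$ be a point of the finite \'etale scheme $T\times_kZ$, with residue field $l_y$. It determines points $t_y\in T(l_y)$ and $z_y\in Z(l_y)$. For $e\in\{d,d+1\}$, the divisor $e\cdot t_y$ on $X_{l_y}$ is very ample. Apply Lemma \ref{positionlemma} successively to all pairs $(y,e)$, with $\Gamma=X_{l_y}$, $r=1$, and $p_1$ the identity, each time letting $F$ be the union of the images obtained so far. We find reduced divisors $Y_{y,e}\sim e\cdot t_y$ on $X_{l_y}$ such that
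$$Y:=\coprod_{y,e}Y_{y,e}\to X$$
is a closed immersion. Map $Y_{y,e}$ to $Z$ by the composition
$$Y_{y,e}\to\Spec l_y\overset{z_y}{\longrightarrow}Z.$$
The resulting morphism $Y\to Z$ is surjective, and we let $C$ be the push-out.

Let $\alpha\in\Br(C)$. Because the push-out diagram commutes, the pull-back of $\alpha$ to $Y_{y,e}$ is the restriction of $\alpha(z_y)\in\Br(l_y)$. Using both parts of Lemma \ref{evaluationlemma}, we obtain
$$e\cdot\alpha(z_y)=(\nu^\ast\alpha)(Y_{y,e})=e\cdot\alpha(t_y).$$
Subtracting the equations for $e=d+1$ and $e=d$ gives $\alpha(z_y)=\alpha(t_y)$. This proves the proposition, since every $M$-point of $T\times_kZ$ factors through some $y$.
\end{proof}

\begin{theorem}\label{maintheorem}
Let $X$ be an admissible smooth geometrically integral curve over $k$. Then there is a geometrically integral curve $C'\subseteq\PP^2_k$ with normalization $X$ such that $X(k)\to C'(k)$ is surjective and $C'(\A_k)^{\Br}\neq\emptyset$.
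\end{theorem}
\begin{proof}
Choose $T\subseteq X$ and a finite set of places $\Sigma$ such that $T_{k_v}$ has index one for $v\notin\Sigma$. Choose a closed point of $T$, denote its residue field by $K$, and let $t_0\in T(K)$ be the corresponding point. Put $m:=[K:k]$. There is a field extension $L/k$ of degree $m+1$ such that
$$L\otimes_kk_v\cong k_v\times(K\otimes_kk_v)\quad\text{for all }v\in\Sigma.$$
To see this, choose monic polynomials defining the algebras on the right, as well as an irreducible monic polynomial of degree $m+1$ at one further place, and use weak approximation and Krasner's lemma. For $v\in\Sigma$, let $w(v)$ be the place of $L$ given by the first factor.

With $P$ as in Lemma \ref{polynomiallemma}, put
$$Z:=\Spec k[t]/\langle P\rangle\ \amalg\ \Spec L,$$
and let $z_0\in Z(L)$ be the evident point. Let $C$ be the curve from Proposition \ref{transferproposition}. Since $Z(k)=\emptyset$, the map $X(k)\to C(k)$ is surjective. For $v\in\Sigma$, let $z_v\in Z(k_v)$ be the point defined by $w(v)$. For $v\notin\Sigma$, let $z_v\in Z(k_v)$ be given by any root of $P$. By Proposition \ref{planeproposition}, it is enough to prove that $(z_v)\in C(\A_k)^{\Br}$.

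Let $\alpha\in\Br(C)$, and put $c_v:=\inv_v\alpha(z_v)$ and $c:=\sum_vc_v\in\Q/\Z$. If $u$ is a place of $K$ above $v$, then Proposition \ref{transferproposition}, applied with $M=K_u$, shows that
$$\inv_u\alpha(t_0)=[K_u:k_v]\,c_v.$$
Summing over all $u$ and using the reciprocity law for $K$, we find that $mc=0$.

Next, we claim that for every place $w$ of $L$ above $v$,
\begin{equation}\label{localequation}
\inv_w\alpha(z_0)=[L_w:k_v]\,c_v.
\end{equation}
If $v\in\Sigma$ and $w=w(v)$, this is the definition of $c_v$. In all other cases, $T_{L_w}$ has index one: for $v\notin\Sigma$ this is already true over $k_v$, and for $v\in\Sigma$ the field $L_w$ is a factor of $K\otimes_kk_v$, so $T(L_w)\neq\emptyset$. By Proposition \ref{transferproposition}, the images of $\alpha(z_0)$ and $\alpha(z_v)$ in $\Br(L_w)$ become equal over the residue field of every point of $T_{L_w}$, because both become equal to the value of $\alpha$ at that point. Their difference is therefore killed by the degrees of all these points, so it vanishes. This proves (\ref{localequation}). The reciprocity law for $L$ now gives $(m+1)c=0$, and hence $c=0$.
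\end{proof}

\begin{corollary}\label{maincorollary}
(i) Every smooth geometrically integral curve of index one over $k$ without rational points has a plane model $C$ with $C(k)=\emptyset$ and $C(\A_k)^{\Br}\neq\emptyset$.\\
(ii) There is a geometrically integral plane curve $C$ of geometric genus zero over $k$ with $C(k)=\emptyset$ and $C(\A_k)^{\Br}\neq\emptyset$.
\end{corollary}
\begin{proof}
Combine the theorem with Lemma \ref{admissiblelemma}. For (ii), take the conic of a quaternion algebra which is ramified at exactly two places, both non-Archimedean.
\end{proof}

\noindent\textbf{Example.} Let $k=\Q$. The conic $x^2+y^2=3z^2$ has no rational point. If $\omega$ is a primitive third root of unity, we can let $T$ consist of the three closed points defined by
$$(1:\sqrt{-1}:0),\qquad(\sqrt3:0:1),\qquad(3\omega:3\omega^2:\sqrt{-3}).$$
For an example of genus two, take any smooth curve of bidegree $(2,3)$ in $\PP^1\times\PP^1$ whose equation has integer coefficients and reduces modulo $2$ to
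$$(x_0^2+x_0x_1+x_1^2)(y_0^3+y_0y_1^2+y_1^3).$$
It has no $\Q_2$-point, and it has index one because the two projections have coprime degrees.

\subsection{Nodal curves}
We now wish to use only nodes, and only smooth local points. For this purpose, we must represent a given divisor class by a difference of two effective divisors which are isomorphic as schemes.
\begin{lemma}\label{differencelemma}
Suppose that $X$ has index one. Let $l/k$ be finite, let $E$ be a divisor of degree zero on $X_l$, and let $F\subseteq X$ be a finite closed subset. Then there are a finite \'etale $l$-scheme $S$ and $l$-morphisms $i_1,i_2\colon S\to X_l$ such that
$$i_{1\ast}[S]-i_{2\ast}[S]\sim E,$$
and such that $S\amalg S\to X$ is a closed immersion whose image does not meet $F$.
\end{lemma}
\begin{proof}
Choose a divisor $D$ of degree one on $X_l$. Consider the $0$-cycle $\zeta:=E\times D$ on the surface $X_l\times_lX_l$, and denote the two projections by $p_1$ and $p_2$. We have $p_{1\ast}\zeta=E$ and $p_{2\ast}\zeta=0$.

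Let $A$ be a divisor of sufficiently large degree $a\geq 2$ on $X_l$. The members of $|p_1^\ast A+p_2^\ast A|$ which contain the support of $\zeta$ have no further base points, and their linear terms along that support can be prescribed. By Bertini's theorem, a general such member $\Gamma$ is smooth. It is geometrically connected because it is ample, so it is geometrically integral. Both projections $\Gamma\to X_l$ have degree $a$. Hence they are finite, and they are distinct, since $\Gamma$ is not the diagonal.

Let $H_0$ be the restriction of $p_1^\ast A+p_2^\ast A$ to $\Gamma$. Its class as a $0$-cycle on the surface is $(p_1^\ast A+p_2^\ast A)^2=2(A\times A)$, so
$$p_{1\ast}H_0\sim 2aA\sim p_{2\ast}H_0.$$
Viewing $\zeta$ as a divisor on $\Gamma$, put $H:=nH_0+\zeta$, with $n$ so large that $H$ is very ample. Then $p_{1\ast}H-p_{2\ast}H\sim E$, and Lemma \ref{positionlemma} provides the required $S$.
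\end{proof}

\begin{proposition}\label{nodalproposition}
Suppose that $X$ has index one, and let $Z\subseteq X$ be a finite reduced closed subscheme with $Z(k)=\emptyset$. There is a geometrically integral nodal curve $C$ with normalization $\nu\colon X\to C$ such that\\
(i) $X(k)\to C(k)$ is surjective,\\
(ii) $C$ is smooth along $\nu(Z)$, and\\
(iii) the image of $\Br(C)\to\Br(Z)$ is contained in the image of $\Br(k)$.
\end{proposition}
\begin{proof}
Let $D$ be a divisor of degree one on $X$. For each closed point $z$ of $Z$, let $l_z$ be its residue field and let $[z]\in X(l_z)$ be the corresponding point. Apply Lemma \ref{differencelemma} successively to the divisors $E_z:=[z]-D_{l_z}$, each time letting $F$ contain $Z$ and the images obtained so far. We obtain finite \'etale $l_z$-schemes $S_z$ and, with $S:=\coprod_zS_z$, a closed immersion $S\amalg S\to X$ which misses $Z$. Let $C$ be the push-out along the codiagonal $S\amalg S\to S$. It is nodal and satisfies (ii). Since $l_z\neq k$ for all $z$, we have $S(k)=\emptyset$, which implies (i).

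Let $\alpha\in\Br(C)$ and put $\beta:=\nu^\ast\alpha$. The two maps $i_1,i_2\colon S_z\to X$ have the same composition with $\nu$. By Lemma \ref{evaluationlemma},
$$\beta(E_z)=\cores_{S_z/l_z}(i_1^\ast\beta-i_2^\ast\beta)=0.$$
In other words, $\beta([z])=\res_{l_z/k}\beta(D)$. The class $\beta(D)\in\Br(k)$ does not depend on $z$, so (iii) follows.
\end{proof}

\begin{theorem}\label{nodaltheorem}
Over every number field $k$, there is a geometrically integral nodal curve $C'\subseteq\PP^2_k$ such that $C'(k)=\emptyset$, and such that $C'(\A_k)^{\Br}$ contains an adelic point all of whose components lie in the smooth locus of $C'$.
\end{theorem}
\begin{proof}
We first construct $X$, using Poonen's method \cite{P2} of covering a curve which has only finitely many rational points. Let $B$ be a smooth geometrically integral curve of genus two over $k$ with $B(k)\neq\emptyset$. By Faltings' theorem \cite{Fa}, the set $B(k)$ is finite. Choose $h\in k(B)$ which vanishes at all points of $B(k)$ and has a simple pole at some closed point. Let $P$ be as in Lemma \ref{polynomiallemma}. The Newton polygon at that pole shows that $P(t)-h$ is irreducible over $\kb(B)$. This polynomial therefore defines a smooth geometrically integral curve $X$ with a finite morphism $X\to B$.

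For $b\in B(k)$, the algebra $\mathcal{O}_{B,b}[t]/\langle P(t)-h\rangle$ is \'etale over $\mathcal{O}_{B,b}$, so the fibre of $X$ above $b$ is $\Spec k[t]/\langle P\rangle$. It follows that $X(k)=\emptyset$. Moreover, $X$ has closed points of degrees two and three, so it has index one. Let $Z$ be one of these fibres, and let $C$ be the curve from Proposition \ref{nodalproposition}. Then $C(k)=\emptyset$. The set $Z(\A_k)$ is non-empty, and it maps into $C(\A_k)^{\Br}$ by part (iii) of that proposition and the reciprocity law. Now apply Proposition \ref{planeproposition} with $F=\nu(Z)$.
\end{proof}

\section{Finite descent}
In this section, $C$ is a geometrically connected curve over $k$, which may be reducible. An adelic point $(x_v)$ belongs to $C(\A_k)^{\fin}$ if, for every finite \'etale $k$-group scheme $G$ and every $G$-torsor over $C$, the classes of its fibres at the $x_v$ come from a single element of $H^1(k,G)$. We write
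$$1\to\overline{\pi}\to\pi\overset{\pr}{\longrightarrow}G_k\to 1$$
for the fundamental exact sequence of $C$. A point $x_v\in C(k_v)$ defines a section $s_v\colon D_v\to\pi$ of $\pr$ over $D_v$, up to conjugation by $\overline{\pi}$.

\subsection{Sections and dual graphs}
The following result is due to Harari and Stix \cite{HSt}. We include a proof to make it clear that no smoothness assumption is involved.
\begin{lemma}\label{sectionlemma}
Let $(x_v)\in C(\A_k)^{\fin}$. There is a continuous section $s\colon G_k\to\pi$ of $\pr$ whose restriction to $D_v$ is $\overline{\pi}$-conjugate to $s_v$ for every $v$.
\end{lemma}
\begin{proof}
For an open normal subgroup $N\subseteq\pi$, consider the set of continuous homomorphisms $G_k\to\pi/N$ whose restriction to each $D_v$ is conjugate to the reduction of $s_v$. This set is non-empty, by our hypothesis applied to the torsor under the constant group $\pi/N$. It is finite, because its elements have the same kernel by Chebotarev's theorem. By compactness, we obtain $\rho\colon G_k\to\pi$ such that each $\rho|_{D_v}$ is $\pi$-conjugate to $s_v$.

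The endomorphism $\phi:=\pr\circ\rho$ agrees on each $D_v$ with an inner automorphism of $G_k$. Chebotarev's theorem shows that $\phi^{-1}(M)=M$ for each open normal subgroup $M\subseteq G_k$, so $\phi$ is an automorphism. By the Neukirch--Uchida theorem (\cite{NSW}, Section XII.2), $\phi$ is conjugation by an automorphism $\tau$ of the field $\kb$ which preserves $k$. Distinct non-Archimedean places of $\kb$ have distinct decomposition groups (\cite{NSW}, Section XII.1). Hence $\tau$ fixes all non-Archimedean places of $k$, and so $\tau\in G_k$. A conjugate $s$ of $\rho$ is therefore a section.

Write $s|_{D_v}=\gamma_vs_v\gamma_v^{-1}$ with $\gamma_v\in\pi$. Then $\delta_v:=\pr(\gamma_v)$ centralizes $D_v$. If $v$ is complex, there is nothing to prove. Otherwise, $D_v$ is its own normalizer in $G_k$, so $\delta_v$ lies in the centre of $D_v$. We may then replace $\gamma_v$ by $\gamma_vs_v(\delta_v)^{-1}\in\overline{\pi}$.
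\end{proof}

The \emph{dual graph} $\Delta(Y)$ of a connected curve $Y$ over $\kb$ is the following connected bipartite graph. Its vertices are the irreducible components and the singular points of $Y$. Its edges are the points of the normalization which lie above singular points; such an edge leads from its component to its image in $Y$. A finite \'etale morphism induces a morphism of dual graphs.
\begin{lemma}\label{coverlemma}
Let $Y$ be a connected curve over $\kb$.\\
(i) Every connected finite covering of $\Delta(Y)$ is the dual graph of a finite \'etale cover of $Y$.\\
(ii) Every finite \'etale cover of a connected component of the normalization of $Y$ is the pull-back of a finite \'etale cover of $Y$.
\end{lemma}
\begin{proof}
By descent along the normalization (\cite{SGA1}, Expos\'e IX, Th\'eor\`eme 4.7), a finite \'etale cover of $Y$ amounts to a finite \'etale cover of the normalization together with, for each singular point, a finite set and bijections between this set and the fibres over the points above it. For (i), take trivial covers of the components and use the bijections prescribed by the covering of graphs. For (ii), take trivial covers of the same degree on the other components, and use arbitrary bijections.
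\end{proof}

We shall use the notion of a \emph{profinite tree}, with respect to the set of all primes; see \cite{R}, Chapter 2. An inverse limit of finite connected graphs $\Delta_i$ is a profinite tree provided that $\varprojlim_iH_1(\Delta_i,\Z/n\Z)=0$ for all $n\geq 1$.
\begin{proposition}\label{treeproposition} (Zalesskii, Mel'nikov)
Let a profinite group $G$ act continuously on a profinite tree $\mathcal{T}$.\\
(i) If $G$ is topologically generated by the stabilizers of vertices, then $\mathcal{T}/G$ is a profinite tree.\\
(ii) The fixed subgraph $\mathcal{T}^G$ is empty or connected.\\
(iii) If $G$ is finite, then it fixes a vertex.
\end{proposition}
\begin{proof}
See \cite{ZM}, Section 2, or \cite{R}, Section 4.1.
\end{proof}

\subsection{Reduction to the normalization}
\begin{theorem}\label{descenttheorem}
Let $C$ be a geometrically connected curve over $k$ with $C(\A_k)^{\fin}\neq\emptyset$. Then either $C$ has a $k$-rational singular point, or the normalization of $C$ has a geometrically integral connected component $X$ with $X(\A_k)^{\fin}\neq\emptyset$.
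\end{theorem}
\begin{proof}
Choose $(x_v)\in C(\A_k)^{\fin}$ and a section $s$ as in Lemma \ref{sectionlemma}. Let $U$ run through the open subgroups of $\overline{\pi}$ which are normal in $\pi$, and let $C_U\to C$ be the cover belonging to $U\cdot s(G_k)$. The curves $C_U$ are geometrically connected, and their base changes to $\kb$ are cofinal among the connected finite \'etale covers of $C_{\kb}$. Since $s_v$ is conjugate to $s|_{D_v}$, each $x_v$ lifts to a compatible system of points $x_{v,U}\in C_U(k_v)$.

Put $\Delta_U:=\Delta((C_U)_{\kb})$ and $\mathcal{T}:=\varprojlim_U\Delta_U$. The group $G_k$ acts continuously on $\mathcal{T}$. Given $U$ and $n$, Lemma \ref{coverlemma}(i) shows that, for $U'$ sufficiently small, $\Delta_{U'}\to\Delta_U$ factors through the covering of $\Delta_U$ with group $H_1(\Delta_U,\Z/n\Z)$. This map then induces zero on $H_1(-,\Z/n\Z)$. Hence $\mathcal{T}$ is a profinite tree.

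For each $v$, the points $x_{v,U}$ define a vertex $\xi_v$ of $\mathcal{T}$ which is fixed by $D_v$. Namely, we take these points themselves if $x_v$ is singular, and the geometric components containing them otherwise. The set of elements of $G_k$ which fix some vertex of $\mathcal{T}$ is closed and invariant under conjugation, and it contains all $D_v$. By Chebotarev's theorem, it is all of $G_k$.

Now fix $U$, and let $N\subseteq G_k$ be the kernel of the action on $\Delta_U$. Every element of $N$ fixes a vertex of $\mathcal{T}$, so $\mathcal{T}/N$ is a profinite tree by Proposition \ref{treeproposition}(i). By part (iii), the finite group $G_k/N$ fixes a vertex of $\mathcal{T}/N$, and hence a vertex of $\Delta_U$. Since an inverse limit of non-empty finite sets is non-empty, $G_k$ fixes a vertex $\xi$ of $\mathcal{T}$.

If $\xi$ is a system of singular points, then $C$ has a rational singular point. Otherwise, $\xi$ defines a compatible system of geometrically integral components $X_U$ of the normalizations of the $C_U$. They are finite \'etale over $X:=X_{\overline{\pi}}$. We claim that $X_U(k_v)\neq\emptyset$ for all $U$ and $v$. If $\xi_v=\xi$, then $x_{v,U}$ is a smooth point on the component in question, so it lifts to $X_U$. If $\xi_v\neq\xi$, we may shrink $U$ so that these vertices have different images in $\Delta_U$. By Proposition \ref{treeproposition}(ii), the image of $\mathcal{T}^{D_v}$ in $\Delta_U$ is a connected subgraph containing both. It therefore contains an edge incident with the image of $\xi$. This edge is a point of $X_U(\kb)$ fixed by $D_v$, which proves the claim.

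The spaces $X_U(k_v)$ are compact, so there is an adelic point $(x'_v)$ of $X$ which lifts to all $X_U$. Let $Q\to X$ be a torsor under a finite \'etale $k$-group scheme $G$. By Lemma \ref{coverlemma}(ii), the pull-back of $Q$ to $(X_U)_{\kb}$ is trivial for $U$ sufficiently small. Since $X_U$ is geometrically connected, the pull-back of $Q$ to $X_U$ then comes from a $G$-torsor over $k$. The class of that torsor restricts to the class of the fibre of $Q$ at $x'_v$ for every $v$. Hence $(x'_v)\in X(\A_k)^{\fin}$.
\end{proof}

\begin{corollary}\label{descentcorollary}
Let $C$ be a geometrically connected curve over $k$. Suppose that, for each geometrically integral component $X$ of its normalization, $X(\A_k)^{\fin}\neq\emptyset$ implies $X(k)\neq\emptyset$. Then
$$C(\A_k)^{\fin}\neq\emptyset\quad\Longleftrightarrow\quad C(k)\neq\emptyset.$$
The hypothesis holds for every $X$ which has genus zero, or has no adelic point, or admits a non-constant morphism to an Abelian variety over $k$ with finite Mordell--Weil and Tate--Shafarevich groups.
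\end{corollary}
\begin{proof}
The first assertion is immediate from the theorem. For the second, use the Hasse--Minkowski theorem in the first case and \cite{St}, Theorem 8.6, in the third; the second case is trivial.
\end{proof}

\noindent\textbf{Remark.} The curves from Corollary \ref{maincorollary}(ii), and those obtained from the example in Section 4.1, therefore satisfy
$$C(\A_k)^{\fin}=\emptyset\qquad\text{and}\qquad C(\A_k)^{\Br}\neq\emptyset.$$
So the absence of rational points on these curves is explained by finite descent, although not by the Brauer group. For smooth curves of genus at least two, Stoll (\cite{St}, Conjecture 9.1) predicts that descent under finite Abelian groups already cuts out the rational points, and in particular that the two conditions above never hold together.

\end{document}
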